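# Hypergraph Connectivity Augmentation in Linear Size and Gomory–Hu Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of adding hyperedges with prescribed degrees to a hypergraph so as to meet pairwise connectivity requirements. For $n$ vertices and $\mu$ hyperedges, Bérczi, Chandrasekaran, Király and Kulkarni solved it in $O(n^7(n+\mu)^2)$ time, with a solution whose hyperedges have total size $O(n^2)$. They asked whether linear size and near-linear time are possible.

We show that every feasible instance has a solution of size $O(n)$, which can be found in strongly polynomial time $O(n^2(n+\mu)^2\log n)$. We also reduce the problem to polylogarithmically many Gomory–Hu tree and minimum cut computations. For polynomially bounded input numbers, this gives almost-linear time for unweighted hypergraphs and for weighted hypergraphs of rank at most three. Finally, we prove their conjecture that two skew-supermodular functions can be covered simultaneously by $O(n)$ near-uniform hyperedges.

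## 1 Introduction

Degree-specified connectivity augmentation asks for new links, a prescribed number at each vertex, that raise each pairwise connectivity of a network to a prescribed level. Frank [Fra92a] solved the graph version in strongly polynomial time. Almost-linear time is known for graphs when the requirement is uniform on all vertices [CLP22] or on a set of terminals [CHLP23]. This paper concerns the hypergraph version with arbitrary requirements.

**Notation.** Hypergraphs have positive integer weights and may contain singleton hyperedges. Let $G$ be a hypergraph on $V$ and let $X\subseteq V$. We write $b_G(X)$ for the weight of the hyperedges meeting $X$, and $d_G(X)$ for the weight of those meeting both $X$ and $V-X$. The *degree* of $v$ is $b_G(\{v\})$, and $\lambda_G(u,v)$ is the least value of $d_G$ on a set separating $u$ from $v$.

The *size* of $G$ is $\sum_e|e|$, ignoring weights, and its *rank* is $\max_e|e|$. It is *near-uniform* if its hyperedge sizes differ by at most one. For a vector $y$ we put $y(X)=\sum_{v\in X}y(v)$.

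> **DS-Hypergraph-CA-using-H.**
> *Given:* a hypergraph $G$ on $V$, requirements $r:\binom V2\to\mathbb Z_{\ge0}$, and degrees $m:V\to\mathbb Z_{\ge0}$.
> *Goal:* find a hypergraph $H$ with degrees $m$ and $\lambda_{G+H}\ge r$, or report that none exists.

Let $n=|V|$, let $\mu$ be the number of hyperedges of $G$, and let $N=n+\mathrm{size}(G)$. The function $r$ is given by a list of its $L$ nonzero values, and $U$ bounds all input numbers.

Szigeti [Szi99] solved the problem in pseudo-polynomial time. Bérczi, Chandrasekaran, Király and Kulkarni [BCKK24] gave an $O(n^7(n+\mu)^2)$ algorithm returning $O(n)$ hyperedges, hence a solution of size $O(n^2)$. They closed with two questions: is there always a solution of size $O(n)$, and is there a near-linear time algorithm?

To state our result, we call a collection of instances of total size $O(N)$ a *round*.

**Theorem 1.1.** *Every feasible instance of DS-Hypergraph-CA-using-H has a solution of size $O(n)$. One can decide feasibility and find such a solution within each of the following bounds.*

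*(a) Strongly polynomial time $O(n(n+\mu)N\log n)$, which is $O(n^2(n+\mu)^2\log n)$.*

*(b) $O(\log n)$ rounds of hypergraph Gomory–Hu trees, $O(\log^2n\log(nU))$ rounds of minimum $s$–$t$ cuts, and $(N+L)\,\mathrm{polylog}(NU)$ further time.*

*(c) Time $(N+L)^{1+o(1)}$, if $U\le N^{O(1)}$ and $G$ either has rank at most three or is unweighted. The algorithm is deterministic in the first case and succeeds with high probability in the second.*

This settles the first question. Part (c) settles the second up to a subpolynomial factor for the stated classes, which include all graphs with polynomially bounded weights. For general weighted hypergraphs we do not obtain almost-linear time. By (b), an almost-linear Gomory–Hu algorithm for them would suffice.

In the *simultaneous* problem, one hypergraph $H$ with degrees $m$ must solve two instances $(G_1,r_1)$ and $(G_2,r_2)$ that have the same maximum deficiency $\max(r_i-\lambda_{G_i})$. The algorithm of [BCKK24] returns $O(n^2)$ near-uniform hyperedges.

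**Theorem 1.2.** *Every feasible instance of the simultaneous problem has a near-uniform solution with at most $7n$ hyperedges, and one can be found in strongly polynomial time.*

| Quantity | [BCKK24] | This paper |
|---|---|---|
| Size of the solution | $O(n^2)$ | $O(n)$ |
| Strongly polynomial time | $O(n^7(n+\mu)^2)$ | $O(n^2(n+\mu)^2\log n)$ |
| Time in the cases of Theorem 1.1(c) | as above | $(N+L)^{1+o(1)}$ |
| Oracle calls to cover one function | $O(n^4)$ | $O(n)$ |
| Hyperedges to cover two functions | $O(n^2)$ | $7n$ |

### 1.1 Degree-specified skew-supermodular cover problems

A function $p:2^V\to\mathbb Z$ is *skew-supermodular* if all $X,Y\subseteq V$ satisfy at least one of
$$p(X)+p(Y)\le p(X\cap Y)+p(X\cup Y),\tag{1}$$
$$p(X)+p(Y)\le p(X-Y)+p(Y-X).\tag{2}$$
It is *symmetric* if $p(X)=p(V-X)$ for all $X$. Its maximum is denoted by $K_p$. A hypergraph $H$ is a *weak cover* of $p$ if $b_H\ge p$, and a *strong cover* if $d_H\ge p$. We write $m\ge p$ if $m(X)\ge p(X)$ for all $X$. This is necessary for either kind of cover with degrees $m$.

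We access $p$ through the oracle of [BCKK24]. Given a hypergraph $G_0$, a vector $y\in\mathbb R^V$ and sets $S\subseteq W$, it maximizes $p(X)-d_{G_0}(X)-y(X)$ over $S\subseteq X\subseteq W$.

### 1.2 Results

**Theorem 1.3.** *Let $p$ be skew-supermodular and $m\ge p$. With $O(n)$ oracle calls and $O(n^2)$ time one can find:*

1. *if $m(v)\le K_p$ for all $v$, a weak cover with degrees $m$, total weight $K_p$ and $O(n)$ hyperedges;*
2. *if $p$ is symmetric, a strong cover with degrees $m$ and size $O(n)$.*

The next theorem confirms the conjecture at the end of Section 5 of [BCKK24].

**Theorem 1.4.** *Let $p=\max\{q_1,q_2\}$, where $q_1,q_2$ are skew-supermodular. Suppose that $m\ge p$ and $m(v)\le K_p$ for all $v$. Then $p$ has a near-uniform weak cover with degrees $m$, total weight $K_p$ and at most $7n$ hyperedges. It can be found with $\mathrm{poly}(n)$ time and oracle calls for $q_1,q_2$.*

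### 1.3 Techniques

**Linear size.** We regard the hyperedges as colours $1,\dots,K_p$ and assign the degree units to colours one at a time. The rule is governed by a partition of $V$ that only gets finer. As a result, the colour sets of all vertices together form at most $2n-1$ intervals. Pairs of consecutive colours can then be replaced by cycles, and these cycles change only $O(n)$ times.

**Running time.** One Gomory–Hu tree reduces the requirements to connectivities towards a single root. The sets that matter are then subtrees of one fixed tree. On those containing a given vertex, the requirement is a modular function up to a constant. Centroid decomposition and parametric minimum cuts then produce the whole chain of partitions.

**Two functions.** We keep the algorithm of [BCKK24] and replace its pairwise slack potential by a Dilworth truncation of the slack. The new potential is an integer between $0$ and $n$.

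### 1.4 Related work

The existence of weak covers is due to Szigeti [Szi99], and that of near-uniform and simultaneous covers to Bernáth and Király [BK09]. Work of Cosh, Nutov, and Bernáth and Király (see [BK12]) gives solutions with at most one hyperedge of size three or more. That property alone bounds the size only by $O(n^2)$. For graphs with arbitrary requirements, the splitting-off algorithm of Lau and Yung [LY13] uses linearly many Gomory–Hu computations.

We borrow several ideas. Essential sets and bunches are skew-supermodular versions of Yokoi's effective sets and bunch partitions [Yok17]. Colouring an element by the value of its bunch also appears in her proof. Bárász, Becker and Frank [BBF05] exploit a subtree structure for the related solid sets of digraphs. Contracting tight sets is taken from Frank's proof of Mader's theorem [Fra92b]. Ordered cuts and their tree are due to Kolmogorov [Kol22], who reduced Gomory–Hu trees to them; we need the converse reduction. Nested parametric cuts are classical [GGT89].

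## 2 Preliminaries

A hypergraph cut function $d$ is symmetric and submodular. It is therefore also *posimodular*: $d(X)+d(Y)\ge d(X-Y)+d(Y-X)$. Put
$$R_r(X)=\max\{r(u,v):u\in X,\ v\notin X\},\qquad R_r(\emptyset)=R_r(V)=0.$$
The function $R_r-d_G$ is symmetric skew-supermodular, and its oracle can be implemented in strongly polynomial time [BCKK24, Lemma 6.2]. Its strong covers are exactly the hypergraphs $H$ with $\lambda_{G+H}\ge r$. Subtracting a non-negative vector preserves skew-supermodularity.

**Lemma 2.1** ([BK09]). *If $p$ is symmetric skew-supermodular, then every weak cover of $p$ of total weight $K_p$ is a strong cover.*

By a *minimum cut computation* we mean finding the unique minimal minimizer of $d(X)+y(X)$, with given vertices forced into or out of $X$. Here $y$ may have either sign. This is one maximum flow in a network with a constant number of nodes per vertex and hyperedge, and linearly many arcs [Law73].

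A *Gomory–Hu tree* is a tree on the vertex set in which deleting any edge $uv$ leaves the two sides of a minimum $u$–$v$ cut. If each edge is weighted by the value of its cut, then $\lambda(u,v)$ is the least weight on the $u$–$v$ path. The construction of [GH61] uses only symmetry and submodularity, so it applies to hypergraphs and takes $n-1$ minimum cuts.

## 3 Essential Sets of Skew-Supermodular Functions

Let $p$ be skew-supermodular with $p(\emptyset)\le0$. A set $X$ is *essential* if $p(X)>0$ and $p(X)>p(X')$ for all $X'\subsetneq X$.

**Lemma 3.1.**

*(a) Every $X$ with $p(X)>0$ has an essential subset $X'$ with $p(X')\ge p(X)$.*

*(b) If $Z$ maximizes $p$ over the subsets of $W$, then every essential $X\subseteq W$ lies in $Z$ or is disjoint from $Z$.*

*(c) If essential sets $X,Y$ intersect, then they satisfy (1), and $X\cup Y$ is essential.*

*(d) If $y\ge0$, then every essential set of $p-y$ is essential for $p$.*

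*(e) Partition $W$ into essential sets and singletons. A union of parts is essential for $p$ if and only if it is essential for the restriction of $p$ to unions of parts.*

*Proof.* (a) Take a minimal maximizer of $p$ over the subsets of $X$.

(b) We have $p(X\cup Z)\le p(Z)$ and $p(Z-X)\le p(Z)$. Hence (1) or (2) gives $p(X)\le p(X\cap Z)$ or $p(X)\le p(X-Z)$. As $X$ is essential, one of these two sets is $X$.

(c) Inequality (2) fails, because $X-Y\subsetneq X$ and $Y-X\subsetneq Y$. Any maximizer over the subsets of $X\cup Y$ is nonempty. By (b) it contains one of $X,Y$, and hence both. So $X\cup Y$ is the unique maximizer.

(d) We have $p(X)\ge(p-y)(X)$, and $y(X)\ge y(X')$ for $X'\subseteq X$.

(e) Suppose that $X$ is essential for the restriction. By (b), every maximizer of $p$ over the subsets of $X$ is a union of parts, so it equals $X$. The other direction is immediate. ∎

A *bunch* is a maximal essential set. By (c), bunches are pairwise disjoint.

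## 4 Covers of Linear Size

This section proves Theorem 1.3. A *colouring* is a sequence $\mathcal A=(A_1,\dots,A_K)$ of subsets of $V$, viewed as a hypergraph in which each term contributes weight one. Vertex $v$ *has colour* $j$ if $v\in A_j$. We store the colours of each vertex as a list of integer intervals.

### 4.1 The algorithm

Let $m\ge p$, $K=\max\{K_p,0\}$ and $M=m(V)$. Form a sequence $v_1,\dots,v_M$ in which each vertex $v$ occupies $m(v)$ consecutive positions. We call the positions *units*. Let $y_t(v)$ count the occurrences of $v$ among $v_1,\dots,v_t$, and put $p_t=p-y_t$.

Let $\Pi_t$ be the partition of $V$ into the bunches of $p_t$ and the remaining singletons. By Lemma 3.1(d), $\Pi_t$ refines $\Pi_{t-1}$.

> **Colouring rule.** Let $W_t$ be the part of $\Pi_{t-1}$ containing $v_t$, and let $\gamma_t=p_{t-1}(W_t)$. If $\gamma_t>0$, then unit $t$ gives colour $\gamma_t$ to $v_t$.

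Note that $\gamma_t\le K$, and that $\gamma_t>0$ exactly when $W_t$ is a bunch of $p_{t-1}$. We call the result the *bunch colouring*. Its degrees are at most $m$.

### 4.2 Correctness and number of intervals

**Lemma 4.1.** *The bunch colouring weakly covers $p$, has total weight $K$, and consists of at most $2n-1$ intervals.*

*Proof.* First observe that
$$\gamma_t>0,\quad t'>t,\quad v_{t'}\in W_t\quad\Longrightarrow\quad\gamma_{t'}<\gamma_t.\tag{3}$$
Indeed, $W_{t'}\subseteq W_t$ and $\gamma_{t'}\le p_t(W_{t'})$. If $W_{t'}=W_t$, the latter value is $\gamma_t-1$. Otherwise it is less than $\gamma_t$ because $W_t$ is essential for $p_{t-1}$.

We show by downward induction on $t$ that the units after $t$ give at least $p_t(X)$ distinct colours to the vertices of $X$, for every $X$. This holds for $t=M$, since $p_M\le0$.

To pass from $t$ to $t-1$, we may assume by Lemma 3.1(a) that $X$ is essential for $p_{t-1}$. If $v_t\notin X$, then $p_{t-1}(X)=p_t(X)$ and we are done. Otherwise $X\subseteq W_t$ and $\gamma_t>0$. By (3), no later unit in $X$ has colour $\gamma_t$. So $X$ gets at least $p_t(X)+1=p_{t-1}(X)$ colours.

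The case $t=0$ is the weak cover property. Applied to a maximizer of $p$, it shows that every $A_j$ is nonempty.

Finally, cut the units into maximal *runs* on which both $v_t$ and $W_t$ are constant. Along a run, $\gamma_t$ falls by one at each step, so the run contributes at most one interval. The vertex changes at most $n-1$ times, and so does the partition. Hence there are at most $2n-1$ runs. ∎

### 4.3 Runtime

A *query* $(W,y)$, with $y\ge0$ integral, asks whether $p-y$ is positive on some subset of $W$. If so, it also asks for a minimal maximizer over the subsets of $W$ and its value. One oracle call answers a query, after adding $1/(n+1)$ to every entry of $y$.

**Lemma 4.2.** *The bunch colouring can be computed with $O(n)$ queries and $O(n^2)$ time.*

*Proof.* To find the bunches of $p_t$ restricted to a set $W$, ask the query $(W,y_t)$. The set returned is such a bunch. Remove it from $W$ and repeat. This takes one query per bunch and one more. In particular, it gives $\Pi_0$.

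Suppose that we know $\Pi_t$, and let $v=v_{t+1}$. If $v$ lies in no bunch, skip its remaining units. Otherwise let $W$ be its bunch, and use one query to compute
$$\alpha=p_t(W)-\max\Big\{0,\ \max_{X\subseteq W-v}p_t(X)\Big\}\ge1.$$
Further units of $v$ lower the values of all sets containing $v$ equally and leave the other sets alone. So $W$ remains a bunch until exactly $\alpha$ further units are used, and the other bunches do not change.

Process $\alpha$ units of $v$ at once, or all its remaining units if there are fewer. If $\alpha$ units were used, recompute the bunches inside $W$. In that case either $W$ breaks into at least two parts, or $W=\{v\}$ and $v$ never lies in a bunch again.

Every step therefore finishes a vertex or refines the partition. Fewer than $2n$ parts ever appear, so there are $O(n)$ steps and queries, each with $O(n)$ overhead. ∎

### 4.4 From intervals to linear size

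**Lemma 4.3.** *Given a colouring $\mathcal A$ with $I$ intervals, one can find in $O(I\log I)$ time a hypergraph $H$ of size $O(I)$ with the same degrees and with $d_H\ge d_{\mathcal A}$.*

*Proof.* If $K$ is odd, keep $A_K$, which has size at most $I$. For $i\le K/2$ put
$$S_i=A_{2i-1}\cap A_{2i},\qquad D_i=A_{2i-1}-S_i,\qquad D_i'=A_{2i}-S_i.$$
Fix an order on $V$. For $k\ge2$, the *cycle* of $S=\{x_1<\dots<x_k\}$ is the list $\{x_1,x_2\},\dots,\{x_{k-1},x_k\},\{x_k,x_1\}$. For $k\le1$ it is the list $S,S$. Replace $A_{2i-1},A_{2i}$ by the cycle of $S_i$, with $D_i$ added to its first member and $D_i'$ to its last. Discard empty sets. This preserves degrees.

Consider a set $X$. If $X$ splits $S_i$, it cuts at least two members of the cycle. Otherwise we may assume $X\cap S_i=\emptyset$, by complementing $X$. Then $X$ cuts $A_{2i-1}$ exactly when it cuts the enlarged first member, and $A_{2i}$ exactly when it cuts the enlarged last member. So no cut value decreases.

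Each element of $D_i\cup D_i'$ has an interval with an endpoint in $\{2i-1,2i\}$. Thus $\sum_i(|D_i|+|D_i'|)\le2I$, and the members that were actually enlarged have total size $O(I)$. As $i$ grows, $S_i$ undergoes at most $2I$ insertions and deletions. Each creates at most two new cycle members. So the remaining members form $O(I)$ distinct sets of size at most two.

To build $H$, sweep over the sorted interval endpoints while keeping $S_i$ in a search tree. For each cycle member, add up the lengths of the periods in which it is present, with multiplicity. Subtract one each time it is enlarged. ∎

*Proof of Theorem 1.3.* Compute the bunch colouring. For part 1, give each vertex $v$ its smallest missing colours until it has $m(v)$ colours. This adds at most one interval per vertex, so there are $O(n)$ distinct sets $A_j$. For part 2, the bunch colouring is a strong cover by Lemma 2.1 (trivially so if $K=0$). Apply Lemma 4.3 and fill up the degrees with singleton hyperedges. ∎

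## 5 Weak Cover of Two Functions with Linearly Many Near-Uniform Hyperedges

This section proves Theorem 1.4.

### 5.1 The algorithm

Call $(q_1,q_2,m)$ *valid* if it satisfies the hypotheses of the theorem, and write $k=K_p$. For $k>0$, a set $A$ is *admissible* if:

1. $m(v)\ge1$ for all $v\in A$;
2. $A$ meets every $X$ with $p(X)=k$;
3. $A$ contains every $v$ with $m(v)=k$;
4. $|A\cap X|\le m(X)-p(X)+1$ for all $X$;
5. $\lfloor m(V)/k\rfloor\le|A|\le\lceil m(V)/k\rceil$.

While $k>0$, Algorithm 2 of [BCKK24] chooses an admissible set $A$ and an integer $\alpha\ge1$. It outputs $A$ with weight $\alpha$. It then subtracts $\alpha$ from $m$ on $A$, and from $q_1,q_2$ on all sets meeting $A$.

**Proposition 5.1** ([BCKK24, Lemmas 5.4, 5.5 and 5.7, and Sections 5.4–5.5]). *Each iteration preserves validity and lowers $k$ by $\alpha$. If $k$ stays positive, then $A$ is no longer admissible, and the new ratio $m(V)/k$ lies between the floor and the ceiling of the old one. The output is a near-uniform weak cover with degrees $m$ and total weight $K_p$. The time and the number of oracle calls are polynomial in $n$ and the number of iterations.*

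In [BCKK24], vertices whose degree reaches zero are deleted, and the functions are maximized over them. This does not affect admissibility, so we keep these vertices. It remains to bound the number of iterations.

### 5.2 A potential for the slack

Fix $q\in\{q_1,q_2\}$. Let $\sigma=m-q\ge0$ and $P=\{v:m(v)>0\}$. For a family $\mathcal F$ of disjoint nonempty sets, define
$$\mathrm{cost}(\mathcal F)=\Big|P-\bigcup\mathcal F\Big|+\sum_{Z\in\mathcal F}(\sigma(Z)+1).$$
Let $\Phi_q$ be the minimum cost. It is a non-negative integer, and the empty family shows that $\Phi_q\le n$. Primes denote values after an iteration.

**Lemma 5.2.** *Every iteration has $\Phi_q'\le\Phi_q$. The inequality is strict if $A\subseteq P'$ and $|A\cap X|>\sigma'(X)+1$ for some $X$.*

*Proof.* We have $P'\subseteq P$ and
$$\sigma'(Z)=\sigma(Z)-\alpha\max\{|A\cap Z|-1,0\},$$
so no cost increases. For the second claim, suppose that $\Phi'_q=\Phi_q$, and let $\mathcal F$ be optimal before the iteration. Then $\mathcal F$ is still optimal, and each of its members meets $A$ at most once.

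Consider any set $Z$. If $q'(Z)\le0$, then $\sigma'(Z)\ge|P'\cap Z|$. Otherwise Lemma 3.1(a) gives a set $Z^\circ\subseteq Z$, essential for $q'$, with
$$\sigma'(Z)\ge\sigma'(Z^\circ)+|P'\cap(Z-Z^\circ)|.$$
So we can drop or shrink the members of $\mathcal F$, at no extra cost, until all are essential. Since $A\subseteq P'$, the same inequalities show that $q'(X)>0$ and $|A\cap X^\circ|>\sigma'(X^\circ)+1$. We may therefore assume that $X$ is essential too.

Let $Z_1,\dots,Z_j$ be the members meeting $X$, and put $X^*=X\cup Z_1\cup\dots\cup Z_j$. Applying Lemma 3.1(c) $j$ times, and using $\sigma'\ge0$ on the intersections, gives
$$\sigma'(X^*)\le\sigma'(X)+\sum_{i=1}^j\sigma'(Z_i).$$
Replacing $Z_1,\dots,Z_j$ by $X^*$ thus changes the cost by at most
$$\sigma'(X)+1-j-\Big|(P'\cap X)-\bigcup\mathcal F\Big|\ \le\ \sigma'(X)+1-|A\cap X|\ <\ 0.$$
The first inequality holds because $A\subseteq P'$ and each $Z_i$ contains at most one vertex of $A$. This contradicts optimality. ∎

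### 5.3 Number of iterations

*Proof of Theorem 1.4.* After every iteration except the last, $A$ violates one of conditions 1–5. We count the iterations of each kind.

*Condition 1 or 3 fails.* Some vertex passes from $0<m(v)<k$ to $m(v)\in\{0,k\}$. By these same conditions, it stays in that state. This happens at most $n$ times.

*Condition 2 fails for $q_i$.* Call $X$ *critical* if $q_i(X)=k$. A critical set stays critical, since every later choice of $A$ meets it. Minimal critical sets are essential. By Lemma 3.1(b), each of them lies inside, or is disjoint from, every set that was critical at that time or earlier. Hence the sets that are ever minimal critical form a laminar family, with at most $2n-1$ members. The failure yields a minimal critical set disjoint from $A$, which cannot have been critical before. Over both functions, this happens at most $4n-2$ times.

*Condition 4 fails and condition 1 holds.* By Lemma 5.2, $\Phi_{q_1}+\Phi_{q_2}$ decreases. This happens at most $2n$ times.

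*Condition 5 fails.* By Proposition 5.1, the ratio $m(V)/k$ has just become an integer, and it is constant from then on. This happens at most once.

Including the last iteration, the total is at most $n+(4n-2)+2n+1+1=7n$. ∎

## 6 Applications to Connectivity Augmentation

Sections 6.1–6.5 prove Theorem 1.1, and Section 6.6 proves Theorem 1.2.

### 6.1 Reduction to a single root

Form $G^+$ from $G$ by adding a vertex $s$ and an edge $sv$ of weight $m(v)$ for each $v$. Denote its cut function and connectivities by $d^+$ and $\lambda^+$. Every $H$ with degrees $m$ has $d_{G+H}(X)\le d^+(X)$ for $X\subseteq V$. So $r\le\lambda^+$ is necessary. We test this on a Gomory–Hu tree of $G^+$ in $O((n+L)\log n)$ time. It then suffices to meet the requirements $\lambda^+$ on $V$.

Root this tree at $s$, and let $sz$ be a heaviest tree edge at $s$. For each child $v\ne z$ of $s$ or of $z$, let $C_v$ be its subtree and put $\rho(v)=d^+(C_v)$. By the choice of $z$, we have $\rho(v)=\lambda^+(v,z)$. The sets $C_v$ and $\{z\}$ partition $V$.

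The *rooted instance* arises by contracting each $C_v$ to a vertex $v$ of prescribed degree $m(C_v)$. Its only requirements are $\rho(v)$ between $v$ and $z$. Its function is
$$p(X)=\max\{\rho(v):X\text{ separates }v\text{ from }z\}-d_G(X),\tag{4}$$
where an empty maximum is zero. Since $\rho(v)=\lambda^+(v,z)$, we have $m\ge p$. Also, $p(\{v\})=m(C_v)$ for $v\ne z$.

**Lemma 6.1.** *From the bunch colouring of the rooted instance, one can obtain in $O(n\log n)$ time a hypergraph $H$ on $V$ with degrees $m$, size $O(n)$ and $\lambda_{G+H}\ge\lambda^+$.*

*Proof.* The colouring strongly covers $p$ by Lemmas 4.1 and 2.1. As $p(\{v\})=m(C_v)$, each $v\neq z$ has exactly $m(C_v)$ colours, and no $A_j$ equals $\{v\}$. Deal these colours out in consecutive blocks, giving $m(u)$ of them to each $u\in C_v$. The resulting colouring $\mathcal A$ of $V$ has $O(n)$ intervals, and $d_{\mathcal A}(X)=m(X)$ for all $X\subseteq C_v$.

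The function $f=R_{\lambda^+}-d_G-d_{\mathcal A}$ on $V$ is symmetric skew-supermodular. On subsets of $C_v$ it equals $R_{\lambda^+}-d^+\le0$, and $f(C_v)=0$.

Next let $X$ be a union of sets $C_v$. For $u\in C_v\subseteq X$ and $u'\notin X$, we have $\lambda^+(u,u')\le d^+(C_v)=\rho(v)$. Hence $f(X)\le p(X)-d_{\mathcal A}(X)\le0$. By symmetry, $f\le0$ on every set that splits no $C_v$.

Now suppose that $X$ splits some $C_v$. Applying (1) or (2) to $X$ and $C_v$ gives $f(X)\le f(X\cup C_v)$ or $f(X)\le f(X-C_v)$. Both sets split fewer parts than $X$, so $f\le0$ everywhere by induction. Finally, apply Lemma 4.3 and complete the degree of $z$ with a singleton hyperedge. ∎

Until the end of Section 6.5, the symbols $V$, $G$, $m$ and $p$ refer to the rooted instance, and $d=d_G$. Our task is to compute its bunch colouring.

### 6.2 Recursion on minors and ordered cuts

A *pointed* hypergraph has vertex set $V'\cup\{s\}$, and only its cut values on subsets of $V'$ matter. Its *restriction* to $W$ merges $V'-W$ into $s$. Its *quotient* by a partition of $V'$ contracts each part. After either operation we delete singleton hyperedges and merge parallel edges at $s$. Other parallel hyperedges are kept and counted separately. Both operations preserve the remaining cut values.

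**Lemma 6.2.** *Consider a recursion that starts from a pointed hypergraph whose size plus number of vertices is $N_0$. Suppose that each call partitions its set $V'$ and recurses on some of the following: the quotient and the restrictions to the parts. Suppose also that calls with $|V'|=1$ stop. Then the instances at each depth have total size $O(N_0)$ and can be built in $O(N_0)$ time.*

*Proof.* For a set $e$, put $\kappa(e)=\max\{|e\cap V'|-1,0\}$. The values of $\kappa$ on the images of $e$ in the quotient and in the restrictions add up to $\kappa(e)$. So the sum of $\kappa(V')+\sum_e\kappa(e)$ over the calls at one depth is at most $N_0$.

When $|V'|\ge2$, this quantity bounds the size of the instance up to a constant factor, since the only hyperedges with $\kappa=0$ are the at most $|V'|$ edges at $s$. Instances with $|V'|=1$ have constant size and are charged to their parent. One scan of a parent builds all its children. ∎

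Order $V$ as $u_0=z,u_1,u_2,\dots$ with $\rho(u_1)\ge\rho(u_2)\ge\cdots$. For $j\ge1$, an *ordered cut* $E_j$ is a set minimizing $d$ among the sets that contain $u_j$ and avoid $u_0,\dots,u_{j-1}$. Put $E_0=V$. Define a tree $T$ rooted at $z$ by letting the parent of $v$ be the last $u_j\ne v$ with $v\in E_j$. Every vertex comes after its parent in the order.

**Lemma 6.3.** *For some choice of ordered cuts, the tree $T$ and the values $d(E_j)$ can be computed with $O(\log n)$ rounds of Gomory–Hu trees and minimum cuts.*

*Proof.* We solve a more general problem. We are given a pointed hypergraph and a list of terminals. For each terminal we seek a set minimizing $d$ that contains it and avoids $s$ and the earlier terminals. Initially $z$ plays the role of $s$. A single terminal needs one minimum cut.

If there are more terminals, let $F$ be the first half of the list. Merge $F$ into $s$ and compute a Gomory–Hu tree rooted at $s$. For each child $x$ of $s$, its subtree $B_x$ minimizes $d$ among the sets containing $x$ and avoiding $F\cup\{s\}$. Let $E$ be an optimal set for a terminal $w$.

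- If $w\in B_x$, then $E$ avoids $F$, so $d(E\cup B_x)\ge d(B_x)$. By submodularity, $E\cap B_x$ is optimal.
- If $w\in F$ and $x\in E$, then $d(E\cap B_x)\ge d(B_x)$. By submodularity, $E\cup B_x$ is optimal.
- If $w\in F$ and $x\notin E$, then $d(B_x-E)\ge d(B_x)$. By posimodularity, $E-B_x$ is optimal.

So we may treat $F$ in the quotient that contracts every $B_x$, and treat the terminals of each $B_x$ in the restriction to $B_x$. The depth is $O(\log n)$, and Lemma 6.2 applies.

Each call returns, for each of its vertices, the last other terminal whose cut contains that vertex, if there is one. A vertex of $B_x$ takes its answer from the restriction if possible, and otherwise takes the answer for $B_x$ in the quotient. A vertex of $F$ takes its answer from the quotient. ∎

### 6.3 A tree for the essential sets

Call a set function *affine* if it has the form $X\mapsto\beta+y(X)$.

**Lemma 6.4.** *There is an affine function $c$, computable in $O(n)$ time from the values $d(E_j)$, such that the following hold.*

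*(T1) For nonempty $X\not\ni z$, we have $p(X)=\max_{v\in X}\rho(v)-d(X)$. The values of $\rho$ do not increase away from the root of $T$.*

*(T2) Every essential set is connected in $T$.*

*(T3) For $X\ni z$, we have $p(X)\ge c(X)-d(X)$, with equality if $X$ is essential.*

*Proof.* Property (T1) follows from (4) and the order of the vertices.

(T2) Let $X$ be essential, and let $u_i$ be its first vertex, possibly $z$. Passing to a subset that contains $u_i$ does not decrease the maximum in (4). Hence
$$d(X')>d(X)\quad\text{whenever }u_i\in X'\subsetneq X.\tag{5}$$
If $i\ge1$, then $d(X\cup E_i)\ge d(E_i)$, so $d(X\cap E_i)\le d(X)$. By (5), $X\subseteq E_i$. This inclusion also holds for $i=0$.

Let $v\in X-u_i$ have parent $u_j$. Then $j\ge i$, because $v\in E_i$. Suppose that $u_j\notin X$. Then $j>i$ and $d(E_j-X)\ge d(E_j)$, so posimodularity gives $d(X-E_j)\le d(X)$. But $X-E_j$ contains $u_i$ and misses $v$, contrary to (5). Thus $X$ contains the parent of each of its vertices other than $u_i$.

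(T3) Say that a set has *index* $j$ if $u_j$ is the first vertex that it separates from $z$. On such sets $p=\rho(u_j)-d$. By symmetry, their largest value is $\delta_j:=p(E_j)$.

Call $u_j$ a *record* if $j\ge1$ and $\delta_j>\delta_i$ for all $1\le i<j$. Let $w_1,\dots,w_\ell$ be the records in order, put $\rho(w_{\ell+1})=0$, and define
$$c(X)=\sum_{h\le\ell:\ w_h\notin X}\big(\rho(w_h)-\rho(w_{h+1})\big).$$
If $w_h$ is the first record outside $X$, then $c(X)\le\rho(w_h)$. If there is none, then $c(X)=0$. This proves the inequality.

Now let $X\ni z$ be essential. Then $X\ne V$, so $X$ has some index $j$. We claim that $\delta_i<\delta_j$ for every $u_i\in X$ with $i\ge1$.

- If $u_j\notin E_i$, put $X'=X\cap E_i$ and $X''=X\cup E_i$.
- If $u_j\in E_i$, then $i<j$, and we put $X'=X-E_i$ and $X''=E_i-X$.

In both cases $X'$ is a proper subset of $X$ of index $i$, and $X''$ has index $j$. By submodularity or posimodularity of $d$,
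$$p(X)+\delta_i\le p(X')+p(X'')<p(X)+\delta_j,$$
which proves the claim. Since $X$ contains $u_1,\dots,u_{j-1}$, the claim shows that $u_j$ is a record. It also shows that no later record lies in $X$. So the sum telescopes to $c(X)=\rho(u_j)$. ∎

A *tree description* of a skew-supermodular function $p$ with $p(\emptyset)\le0$ consists of a pointed hypergraph with cut function $d$, a rooted tree $T$, and functions $\rho$ and $c$ satisfying (T1)–(T3). We allow $z$ to be absent, in which case (T3) is vacuous. Lemma 6.4 gives a tree description of (4), with $s$ isolated.

**Lemma 6.5.** *Given a tree description, let $Y$ be connected in $T$ and let $a\in Y$, where $a=z$ if $z\in Y$. In $O(|Y|)$ time one can find an affine function $c_a$ on $Y$ such that $g=c_a-d$ satisfies $g(X)\le p(X)$ for all $a\in X\subseteq Y$, with equality if $X$ is essential.*

*Proof.* If $a=z$, take $c_a=c$. Otherwise let $a=a_0,a_1,\dots$ be the path from $a$ to the top of $Y$. Give $a_0$ the weight $\rho(a_0)$, give each later $a_i$ the weight $\rho(a_i)-\rho(a_{i-1})\ge0$, and give all other vertices weight zero. Let $c_a(X)$ be the weight of $X$.

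If $a_i$ is the highest path vertex in $X$, then $c_a(X)\le\rho(a_i)\le\max_X\rho$. If $X$ is essential, then it is connected. It therefore contains $a_0,\dots,a_i$ and has top vertex $a_i$, so both inequalities are equalities. ∎

### 6.4 Strongly polynomial time

The *centroid decomposition* of $T$ starts with the region $Y=V$. The *centre* $a$ of a region $Y$ is $z$ if $z\in Y$, and a centroid of $T[Y]$ otherwise. The components of $T[Y]-a$ are the regions of the next level. There are $O(\log n)$ levels, and the regions of one level are disjoint.

*Proof of Theorem 1.1(a).* We answer a query $(W,y)$ of Lemma 4.2 as follows. For each region $Y$ with centre $a\in W$, take $g$ from Lemma 6.5. Find the minimal maximizer of $g-y$ over $a\in X\subseteq Y\cap W$ by one minimum cut. Return a candidate of largest value, breaking ties by smallest cardinality, provided that this value is positive.

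No candidate has value above the maximum of $p-y$ over the subsets of $W$, because $g\le p$. Suppose that this maximum is positive, and let $Z$ be a maximizer of least cardinality. By Lemma 3.1(d), $Z$ is essential for $p$, hence connected in $T$. So some region contains $Z$ and has its centre in $Z$. For that region $g(Z)=p(Z)$, so its candidate attains the maximum and lies in $Z$. The answer is therefore a maximizer of least cardinality.

Each query takes $O(\log n)$ rounds of minimum cuts, and each round of Gomory–Hu trees takes $O(n)$ such rounds. In total there are $O(n\log n)$ rounds. Every flow network has $O(n+\mu)$ nodes, and the networks of one round have $O(N)$ arcs together. Maximum flow takes time $O(\text{nodes}\cdot\text{arcs})$ [Orl13], so one round costs $O((n+\mu)N)$. Lemma 6.1 completes the proof, including the size bound. ∎

### 6.5 Polylogarithmically many rounds

We first compute a single partition $\Pi_t$. We then obtain the whole chain by bisection on $t$.

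**Lemma 6.6.** *Given a tree description, all bunches and their values can be computed with $O(\log^2n)$ rounds of minimum cuts, each of total size linear in that of the description.*

*Proof.* We compute the bunches of $p$ restricted to each region, from the bottom of the centroid decomposition upwards. Let $Y$ be a region with centre $a$, and take $g$ from Lemma 6.5.

By (T2), the bunches of $Y-a$ are those of the child regions. Call them $B_1,\dots,B_k$, with values $\theta_1\ge\dots\ge\theta_k$, and put $\theta_{k+1}=0$. For $0\le i\le k$, let $Y_i=Y-(B_1\cup\dots\cup B_i)$. Let $X_i$ be the minimal maximizer of the supermodular function $g$ over $a\in X\subseteq Y_i$.

*Claim.* If $i$ is the first index with $g(X_i)>\theta_{i+1}$, then $X_i$ is the bunch of $Y$ containing $a$. If there is no such index, then no bunch of $Y$ contains $a$.

Assume inductively that $B_1,\dots,B_i$ are bunches of $Y$. Then every essential subset of $Y$ that meets $Y_i$ lies in $Y_i$. Hence a minimal maximizer of $p$ over the subsets of $Y_i$ is a bunch of $Y$, provided that its value is positive. Moreover,
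$$\max\Big\{0,\ \max_{X\subseteq Y_i}p(X)\Big\}=\max\{\theta_{i+1},\,g(X_i)\},$$
since an essential subset of $Y_i$ either lies in some $B_h$ with $h>i$, or contains $a$ and has $p=g$.

Suppose that $g(X_i)\le\theta_{i+1}$. If $i<k$, then $B_{i+1}$ is a minimal maximizer, and the induction continues. If $i=k$, then $Y_k$ has no essential subset.

Suppose instead that $g(X_i)>\theta_{i+1}$. A minimal maximizer $Z$ of $p$ is essential and contains $a$. So $g(Z)=p(Z)=g(X_i)$, which gives $X_i\subseteq Z$. Since $p(X_i)\ge g(X_i)=p(Z)$, we get $X_i=Z$. This proves the claim.

The other bunches of $Y$ are the sets $B_h$ that are not contained in the bunch of $a$.

It remains to compute the values $g(X_i)$. From $g(X_i\cup X_{i+1})\le g(X_i)$ and supermodularity, we get $g(X_i\cap X_{i+1})\ge g(X_{i+1})$. Hence $X_{i+1}\subseteq X_i$. So we compute $X_h$ for the middle index $h$, contract $X_h$ for the smaller indices, restrict to $X_h$ for the larger ones, and recurse. If only one vertex besides $s$ remains, it is the answer for all indices of that call.

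By Lemma 6.2, this takes $O(\log n)$ rounds for each centroid level. One further minimum cut per region recovers the chosen set $X_i$. ∎

*Proof of Theorem 1.1(b).* Put $\Pi_{-1}=\{V\}$ and $y_{-1}=0$, and note that $\Pi_M$ consists of singletons. A call $(i,j,W)$, with $i<j$ and $W\in\Pi_i$, holds the restriction of $G$ to $W$ with the parts of $\Pi_j$ contracted. We start with $(-1,M,V)$. A call proceeds as follows.

1. If $W\in\Pi_j$, stop.
2. If $j=i+1$, record that $W$ breaks into these parts at time $j$, and stop.
3. Otherwise, let $h=\lfloor(i+j)/2\rfloor$ and compute the parts of $\Pi_h$ inside $W$. Call $(i,h,W)$ on the quotient by these parts. Call $(h,j,W')$ on the restriction to each such part $W'$.

We implement step 3 with Lemma 6.6. The parts of $\Pi_j$ are singletons or essential for $p_h$. By Lemma 3.1(e), the bunches of $p_h$ inside $W$ are therefore exactly the bunches of the contracted function.

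The contracted function has a tree description, obtained as follows. The set $W$ and the contracted parts are connected in $T$, so we can restrict and contract $T$ as well. Each part $Q$ receives the largest $\rho$-value and the total $c$-coefficient of its vertices, and an edge of weight $y_h(Q)$ to $s$. The part containing $z$, if there is one, plays the role of $z$. Property (T1) is immediate. Properties (T2) and (T3) are inherited, because essential sets of the contracted function are essential for $p$ by Lemma 3.1(d) and (e).

The recursion has depth $O(\log(nU))$. By Lemmas 6.2 and 6.6, it uses $O(\log^2n\log(nU))$ rounds of minimum cuts.

To obtain $y_h(Q)$, a call stores $y_i(Q)$ for each of its parts. It also stores a list of the vertices of $W$ having a unit in $(i,j]$, each labelled by its part. At one depth, fewer than $n$ calls recurse. Their ranges $(i,j]$ are equal or disjoint, and calls with equal ranges have disjoint sets $W$. Since the units of each vertex are consecutive, these lists have total length $O(n)$.

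We end with the laminar family of all parts and the times at which they break. We also know their $p$-values: each part other than $V$ and the singletons was found as a bunch of some $p_h$, together with its value.

Finally, order $V$ so that every part is an interval, and sweep through the at most $2n-1$ runs of Lemma 4.1. Keep the current partition in a search tree and $y_t$ in a range-sum tree. This yields $\gamma_t=p(W_t)-y_{t-1}(W_t)$ at the start of every run, and hence the bunch colouring, in $O(n\log n)$ time. Lemma 6.1 completes the proof. ∎

*Proof of Theorem 1.1(c).* We use three algorithms, each running in almost-linear time:

- deterministic maximum flow with polynomially bounded integer capacities [vdB+23];
- deterministic Gomory–Hu trees of graphs with polynomially bounded integer weights [AKL+25];
- randomized Gomory–Hu trees of unweighted hypergraphs [PKYY25, Theorem 1.3].

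We run them on the disjoint union of the instances of a round, padded to size $N$. It remains to bring our Gomory–Hu instances into one of these two forms.

If the input has rank at most three, then so do all these instances. A hyperedge of size three has the same cut function as a triangle of half its weight. After doubling all weights, we get graphs with integer weights.

If the input is unweighted, then only the edges at $s$ can have non-unit weight. Let $D(v)$ count the hyperedges at $v$ other than the edge $vs$. Call $v$ *heavy* if the weight of $vs$ exceeds $D(v)$, and in that case lower it to $D(v)+1$. After expanding into unit edges, the instance still has linear size.

We claim that a Gomory–Hu tree of the modified instance, rooted at $s$, is also one for the original weights. Removing a heavy vertex from a set avoiding $s$ strictly lowers its cut value. So the subtree of a vertex $u\ne s$ contains no heavy vertex except possibly $u$, and every heavy vertex is a child of $s$.

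Restoring the weights decreases no cut value. If $u$ is not heavy, the value of its subtree is unchanged. If $u$ is heavy, that value rises by the amount restored on $us$, and every $u$–$s$ cut rises by at least this amount. In both cases the subtree remains a minimum cut, which proves the claim.

Parallel hyperedges can be avoided by adding a private new vertex to each hyperedge. This does not change the connectivities between original vertices. Afterwards, scan the tree edges by decreasing weight, and contract each one unless this would merge two original vertices. Every surviving edge is a lightest edge on the path between the two original vertices that it now joins, so it still gives a minimum cut. ∎

### 6.6 Simultaneous augmentation

*Proof of Theorem 1.2.* Let $q_i=R_{r_i}-d_{G_i}$. These functions have a common maximum $K$, and feasibility implies $m\ge q_1$ and $m\ge q_2$. If $m(v)\le K$ for all $v$, apply Theorem 1.4 and Lemma 2.1.

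Otherwise let $u$ maximize $m$, and raise $q_1(V)$ and $q_2(V)$ to $m(u)$. This preserves skew-supermodularity, and the oracles only need to compare their answers with $V$. Theorem 1.4 gives a weak cover $H$ of total weight $m(u)$, so every hyperedge contains $u$. Thus $d_H(X)=b_H(X)\ge q_i(X)$ whenever $u\notin X$. By symmetry, $H$ strongly covers the original functions. ∎

## 7 Conclusion

Degree-specified hypergraph connectivity augmentation has solutions of linear size. Up to polylogarithmic factors, finding one costs no more than computing Gomory–Hu trees and maximum flows. The simultaneous version needs only linearly many near-uniform hyperedges.

Two questions remain. Can Gomory–Hu trees of weighted hypergraphs of arbitrary rank be computed in almost-linear time? That would extend Theorem 1.1(c) to all hypergraphs with polynomially bounded weights. And can near-uniform or simultaneous solutions be found within the time bounds of Theorem 1.1?
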